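\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\LL{\textup{L}}
\newcommand{\Sq}{\textup{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand\cadlag{c\`{a}dl\`{a}g}
\DeclareMathOperator{\card}{card}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}

\title[A pathwise proof of variational estimates]{A pathwise proof of variational estimates\\ for martingale paraproducts}
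\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the variational and jump inequalities of Kova\v{c} and Zorin-Kranich for the paraproduct of two martingales, in the full range of exponents.
The number of jumps is bounded, path by path, in terms of two square functions and two martingale transforms, so that only Burkholder's inequalities from 1966 are needed.
The argument also allows the supremum over the jump threshold to be taken inside the norm.
\end{abstract}

\maketitle

\section{Introduction}
Let $f=(f_n)_{n=0}^\infty$ be a real-valued martingale, and write $\dif f_n:=f_n-f_{n-1}$ and $\norm{f}_{\LL^p}:=\sup_n\norm{f_n}_{\LL^p}$.
For $p\in(1,\infty)$ and $\varrho>2$, \emph{L\'{e}pingle's inequality} \cite{Lep76} bounds the $\LL^p$-norm of the $\varrho$-variation of $f$ by a multiple of $\norm{f}_{\LL^p}$.
Its substitute at $\varrho=2$ is the \emph{jump inequality} of Pisier and Xu \cite{PX88} and Bourgain \cite{Bou89}, which controls the number of times that $f$ moves by at least a given amount $\lambda$.

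Both results have bilinear counterparts.
Given a second martingale $g$ for the same filtration, one attaches to each interval $I=(n,n']$ with integer endpoints $0\leq n<n'$ the \emph{truncated paraproduct}
\[
\Pi_I(f,g)=\Pi_{n,n'}(f,g):=\sum_{i=n+1}^{n'}(f_{i-1}-f_n)\dif g_i .
\]
The associated \emph{$\varrho$-variation} and \emph{$\lambda$-jump counting function} are
\begin{align*}
V^\varrho(f,g)&:=\sup_{\substack{m\in\mathbb{N}\\ n_0<\cdots<n_m}}\Big(\sum_{k=1}^m\abs{\Pi_{n_{k-1},n_k}(f,g)}^\varrho\Big)^{1/\varrho},\\
N_\lambda(f,g)&:=\sup_{\substack{m\in\mathbb{N}\\ n_0<\cdots<n_m}}\card\big\{k\in\{1,\ldots,m\} : \abs{\Pi_{n_{k-1},n_k}(f,g)}\geq\lambda\big\}.
\end{align*}
Our aim is a simple proof of the following result of Kova\v{c} and Zorin-Kranich \cite[Theorem~1.1]{KZ19}.

\begin{theorem}\label{thm:KZ}
Let $p,q\in(1,\infty)$ and $1/r=1/p+1/q$.
For any martingales $f$ and $g$ with a common filtration, any $\varrho\in(1,\infty)$, and any $\lambda\in(0,\infty)$,
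\begin{align}
\norm{V^\varrho(f,g)}_{\LL^r}&\leq C_{p,q,\varrho}\norm{f}_{\LL^p}\norm{g}_{\LL^q},\label{eq:variation}\\
\norm{N_\lambda(f,g)}_{\LL^r}&\leq C_{p,q}\lambda^{-1}\norm{f}_{\LL^p}\norm{g}_{\LL^q}.\label{eq:jump}
\end{align}
\end{theorem}

We obtain both inequalities from a single stronger one.
Put
\begin{equation}\label{eq:J}
J(f,g):=\sup_{\lambda>0}\lambda N_\lambda(f,g)=\sup_{\calI}\Big(\card\calI\cdot\min_{I\in\calI}\abs{\Pi_I(f,g)}\Big),
\end{equation}
where $\calI$ ranges over nonempty finite families of pairwise disjoint intervals.
The two expressions agree because $N_\lambda(f,g)$ is the largest number of disjoint intervals $I$ with $\abs{\Pi_I(f,g)}\geq\lambda$.

\begin{theorem}\label{thm:main}
Let $f$ and $g$ be martingales with a common filtration, and let $1/r=1/p+1/q$.
If $p,q\in(1,\infty)$, then
\begin{equation}\label{eq:main}
\norm{J(f,g)}_{\LL^r}\leq C_{p,q}\norm{f}_{\LL^p}\norm{g}_{\LL^q}.
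\end{equation}
If $p,q\in[1,\infty)$, then the same holds with $\LL^{r,\infty}$ in place of $\LL^r$.
\end{theorem}

Estimates of this type go back to Do, Muscalu, and Thiele \cite{DMT12}, who treated dyadic martingales and Littlewood--Paley convolutions.
For general martingales, the proof in \cite{KZ19} rests on an $\ell^1$-valued bound for paraproducts between stopping times.
It uses the weighted Doob inequality, Os\k{e}kowski's weighted Davis inequality \cite{Ose17}, Gundy's decomposition, multilinear interpolation, and a lemma from \cite{MSZ20} that converts jumps into variation.
Friz and Zorin-Kranich \cite{FZ23} later derived \eqref{eq:variation} from vector-valued Burkholder--Davis--Gundy inequalities and L\'{e}pingle's inequality; see also the lecture notes \cite{Zor24}.
Their theorem covers non-martingale integrands and martingales in $H^1$ as well, and we do not pursue these extensions.
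We have not found \eqref{eq:main} in the literature.

The proof below uses none of the tools just listed, and it does not distinguish between $r\geq1$ and $r<1$.
We follow the two martingales and their paraproduct as a point in $\mathbb{R}^3$, which is sent back to the origin whenever it leaves the unit ball.
Expanding the square of its length bounds the number of jumps by quadratic variations and martingale transforms (Proposition~\ref{prop:pathwise}).
After rescaling, the quadratic variations are the same for all thresholds, while the transforms gain a geometrically decaying factor.
One union bound therefore handles all thresholds at once.

Several ingredients are borrowed.
Counting jumps by successive exit times is the method of \cite{PX88,Bou89}.
Approximating a stochastic integral along such times is due to Bichteler \cite{Bic81}.
Perkowski and Pr\"{o}mel \cite{PP16} and Liu and Pr\"{o}mel \cite{LP18} used this approximation to prove that iterated It\^{o} integrals have almost surely finite $\varrho$-variation for $\varrho>1$.
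Comparing sums of squared increments at different scales by means of a transform with a small integrand is familiar from pathwise constructions of quadratic variation \cite{Vov15,LPP18}.
For the strategy of deducing a martingale inequality from a deterministic one, see Beiglb\"{o}ck and Siorpaes \cite{BS15}.

\subsection{Continuous time}
Let $X$ and $Y$ be \cadlag{} martingales on $[0,\infty)$ for a complete right-continuous filtration.
In terms of the It\^{o} integral, their truncated paraproducts are
\[
\Pi_{t,t'}(X,Y):=\int_{(t,t']}X_{\tau-}\dif Y_\tau-X_t(Y_{t'}-Y_t).
\]
Define $J(X,Y)$ by \eqref{eq:J}, now allowing real endpoints.

\begin{corollary}\label{cor:continuous}
If $p,q\in(1,\infty)$ and $1/r=1/p+1/q$, then
\[
\norm{J(X,Y)}_{\LL^r}\leq C_{p,q}\sup_{t\geq0}\norm{X_t}_{\LL^p}\,\sup_{t\geq0}\norm{Y_t}_{\LL^q}.
\]
\end{corollary}

This contains the estimates of \cite[Corollary~1.2]{KZ19}, by the same pointwise comparison as in discrete time.

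\subsection{Relation to rough paths}
The triple $(f_n,g_n,\Pi_{0,n}(f,g))$ is essentially the It\^{o} lift of $(f,g)$ to the Heisenberg group.
The homogeneous size of its increment over $(n,n']$ is
\[
\max\big\{\abs{f_{n'}-f_n},\ \abs{g_{n'}-g_n},\ \abs{\Pi_{n,n'}(f,g)}^{1/2}\big\}.
\]
Variational estimates for such lifts were proved by Friz and Victoir \cite{FV08} for continuous martingales and by Chevyrev and Friz \cite{CF19} for \cadlag{} ones.
Let $N^{\mathbb{H}}_\lambda(f,g)$ be the largest number of disjoint intervals on which this size is at least $\lambda$.
As explained in Remark~\ref{rem:rough}, our argument also gives
\begin{equation}\label{eq:rough}
\norm[\Big]{\sup_{\lambda>0}\lambda N^{\mathbb{H}}_\lambda(f,g)^{1/2}}_{\LL^p}\leq C_p\big(\norm{f}_{\LL^p}+\norm{g}_{\LL^p}\big),\qquad p\in(1,\infty).
\end{equation}
The case $g=0$ contains the linear inequalities from which we started.

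\section{Two classical martingale inequalities}
We write $A\lesssim_s B$ if $A\leq CB$ with a constant $C$ depending only on $s$, and similarly for other parameters.
Fix a finite time horizon $K\in\mathbb{N}$ and a filtration $(\calF_n)_{n=0}^K$.
No constant will depend on either of them.
For real processes $h=(h_n)_{n=0}^K$ and $u=(u_n)_{n=0}^K$ set
\[
\Sq h:=\Big(\sum_{n=1}^K(\dif h_n)^2\Big)^{1/2},\qquad
u\bullet h:=\sum_{n=1}^K u_{n-1}\dif h_n .
\]
We call $u$ a \emph{multiplier} if it is adapted and $\abs{u_n}\leq1$ for all $n$.

The only martingale estimates that we use are Burkholder's bounds for the square function and for martingale transforms \cite{Bur66}, and their weak-type form suffices.
They say that for every $s\in[1,\infty)$, every martingale $h$, every multiplier $u$, and every $\alpha>0$,
\begin{equation}\label{eq:Burkholder}
\PP(\Sq h>\alpha)+\PP(\abs{u\bullet h}>\alpha)\lesssim_s\alpha^{-s}\,\E\abs{h_K}^s .
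\end{equation}
The usual Marcinkiewicz truncation merges two instances of \eqref{eq:Burkholder} into one.

\begin{lemma}\label{lem:tail}
Let $s\in(1,\infty)$ and $\Phi(x):=\min\{\abs{x},\abs{x}^s\}$.
For $h$, $u$, $\alpha$ as above,
\[
\PP(\Sq h>\alpha)+\PP(\abs{u\bullet h}>\alpha)\lesssim_s\E\,\Phi(h_K/\alpha).
\]
\end{lemma}

\begin{proof}
Write $h=h'+h''$, where $h'$ and $h''$ are the martingales with terminal values $h_K\one_{\{\abs{h_K}>\alpha\}}$ and $h_K\one_{\{\abs{h_K}\leq\alpha\}}$.
Let $T$ be either of the subadditive maps $h\mapsto\Sq h$ and $h\mapsto\abs{u\bullet h}$.
By \eqref{eq:Burkholder} with exponents $1$ and $s$,
\begin{align*}
\PP(Th>\alpha)&\leq\PP(Th'>\alpha/2)+\PP(Th''>\alpha/2)\\
&\lesssim_s\alpha^{-1}\E\abs{h'_K}+\alpha^{-s}\E\abs{h''_K}^s=\E\,\Phi(h_K/\alpha).\qedhere
\end{align*}
\end{proof}

\section{A pathwise estimate for paraproducts}
In this section $f$ and $g$ need not be martingales, and only intervals contained in $(0,K]$ are counted.

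\begin{proposition}\label{prop:pathwise}
For any adapted real processes $f=(f_n)_{n=0}^K$ and $g=(g_n)_{n=0}^K$ there are multipliers $u$ and $v$ such that, at every point of the probability space,
\begin{equation}\label{eq:pathwise}
N_4(f,g)\leq(\Sq f)^2+2(\Sq g)^2+2\,u\bullet f+4\,v\bullet g .
\end{equation}
\end{proposition}

\begin{proof}
Define an adapted process $W_n=(x_n,y_n,z_n)$ in the open Euclidean unit ball of $\mathbb{R}^3$ by $W_0:=0$ and
\[
\widetilde{W}_n:=W_{n-1}+(\dif f_n,\ \dif g_n,\ x_{n-1}\dif g_n),\qquad
W_n:=\begin{cases}\widetilde{W}_n&\text{if }\abs{\widetilde{W}_n}<1,\\ 0&\text{if }\abs{\widetilde{W}_n}\geq1.\end{cases}
\]
In the second case we call the time $n$ a \emph{reset}.

If an interval $(n,n']$ contains no reset, then on this interval the increments of $x$, $y$, $z$ at time $i$ are $\dif f_i$, $\dif g_i$, $x_{i-1}\dif g_i$.
Hence
\[
\Pi_{n,n'}(f,g)=\sum_{i=n+1}^{n'}(x_{i-1}-x_n)\dif g_i=z_{n'}-z_n-x_n(y_{n'}-y_n),
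\]
which is less than $4$ in absolute value.
Thus $N_4(f,g)$ is at most the number of resets.

To count the resets, observe that in both cases of the definition
\begin{align*}
\one_{\{n\text{ is a reset}\}}&\leq\abs{\widetilde{W}_n}^2-\abs{W_n}^2\\
&=\abs{W_{n-1}}^2-\abs{W_n}^2+(\dif f_n)^2+(1+x_{n-1}^2)(\dif g_n)^2\\
&\quad+2x_{n-1}\dif f_n+2(y_{n-1}+x_{n-1}z_{n-1})\dif g_n .
\end{align*}
Sum over $n=1,\ldots,K$.
The first two terms telescope to $-\abs{W_K}^2\leq0$, and $1+x_{n-1}^2\leq2$.
We obtain \eqref{eq:pathwise} with the multipliers $u_n:=x_n$ and $v_n:=(y_n+x_nz_n)/2$.
\end{proof}

\section{Proof of the jump and variational estimates}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By homogeneity we may assume $\norm{f}_{\LL^p}=\norm{g}_{\LL^q}=1$.
By monotone convergence we may restrict attention to intervals contained in $(0,K]$.
Let $\Phi$ be as in Lemma~\ref{lem:tail} with $s:=p+q$.
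We claim that for all $a,b>0$,
\begin{equation}\label{eq:distribution}
\PP\big(J(f,g)>4^5ab\big)\lesssim_{p,q}\E\,\Phi(f_K/a)+\E\,\Phi(g_K/b).
\end{equation}

For each integer $j\geq0$ apply Proposition~\ref{prop:pathwise} to $2^{j-3}f/a$ and $2^{j-3}g/b$.
Since $\Pi_I$ is bilinear, this gives multipliers $u^{(j)}$ and $v^{(j)}$ with
\[
N_{4^{4-j}ab}(f,g)\leq4^{j-3}\Big(\frac{(\Sq f)^2}{a^2}+\frac{2(\Sq g)^2}{b^2}\Big)
+2^{j-3}\Big(\frac{2\,u^{(j)}\bullet f}{a}+\frac{4\,v^{(j)}\bullet g}{b}\Big).
\]
Let $G$ be the event on which
\[
\Sq f\leq a,\quad \Sq g\leq b,\quad
\abs{u^{(j)}\bullet f}\leq2^ja,\quad \abs{v^{(j)}\bullet g}\leq2^jb\quad\text{for all }j\geq0 .
\]
On $G$ we have
\[
N_{4^{4-j}ab}(f,g)\leq\Big(\frac{3}{64}+\frac{6}{8}\Big)4^j<4^j\quad\text{for all }j\geq0 .
\]
The case $j=0$ shows that $N_\lambda(f,g)=0$ for $\lambda\geq4^4ab$.
Any smaller $\lambda>0$ satisfies $4^{4-j}ab\leq\lambda<4^{5-j}ab$ for some $j\geq1$, and then $\lambda N_\lambda(f,g)\leq4^{5-j}ab\cdot4^j$.
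So $J(f,g)\leq4^5ab$ on $G$.
The constant in Lemma~\ref{lem:tail} is the same for all multipliers, so the union bound gives
\[
1-\PP(G)\lesssim_{p,q}\sum_{j=0}^\infty\Big(\E\,\Phi(2^{-j}f_K/a)+\E\,\Phi(2^{-j}g_K/b)\Big).
\]
As $\Phi(2^{-j}x)\leq2^{-j}\Phi(x)$, this proves \eqref{eq:distribution}.

Now choose $a=t^{1/p}$ and $b=t^{1/q}$ with $t>0$, so that $ab=t^{1/r}$.
Since $\Phi(x)\leq\min\{\abs{x}^p,\abs{x}^q\}$, the right-hand side of \eqref{eq:distribution} is at most $2/t$.
This is the weak-type assertion.
If $p,q>1$, then the substitution $t\mapsto\abs{x}^pt$ gives
\[
\int_0^\infty\Phi(t^{-1/p}x)\dif t=\abs{x}^p\Big(\int_0^1t^{-1/p}\dif t+\int_1^\infty t^{-s/p}\dif t\Big)\lesssim_{p,q}\abs{x}^p,
\]
and likewise with $q$ in place of $p$.
Integrating \eqref{eq:distribution} in $t$, we conclude that
\[
\E\big[\big(4^{-5}J(f,g)\big)^r\big]=\int_0^\infty\PP\big(J(f,g)>4^5t^{1/r}\big)\dif t
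\lesssim_{p,q}\E\abs{f_K}^p+\E\abs{g_K}^q\leq2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KZ}]
Estimate \eqref{eq:jump} follows from \eqref{eq:main} because $\lambda N_\lambda(f,g)\leq J(f,g)$.
Given $n_0<\cdots<n_m$, list the numbers $\abs{\Pi_{n_{k-1},n_k}(f,g)}$ in decreasing order as $c_1\geq\cdots\geq c_m$.
The first $k$ of them come from $k$ disjoint intervals, so $kc_k\leq J(f,g)$ by \eqref{eq:J}.
Therefore
\[
V^\varrho(f,g)\leq\Big(\sum_{k=1}^\infty k^{-\varrho}\Big)^{1/\varrho}J(f,g)\leq\Big(\frac{\varrho}{\varrho-1}\Big)^{1/\varrho}J(f,g)
\]
pointwise, and \eqref{eq:variation} follows from \eqref{eq:main} as well.
\end{proof}

\begin{remark}\label{rem:rough}
An interval $(n,n']$ without resets also satisfies $\abs{f_{n'}-f_n}<2$ and $\abs{g_{n'}-g_n}<2$.
Hence \eqref{eq:pathwise} holds with $N^{\mathbb{H}}_2$ in place of $N_4$.
When $f$ and $g$ are multiplied by the same positive constant, $N^{\mathbb{H}}_{\sqrt{\lambda}}$ scales in the same way as $N_\lambda$.
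Normalize $\norm{f}_{\LL^p}+\norm{g}_{\LL^p}=1$ and repeat the proof of Theorem~\ref{thm:main} with $q=p$ and $b=a$.
This bounds $\sup_{\lambda>0}\lambda N^{\mathbb{H}}_{\sqrt{\lambda}}(f,g)$ in $\LL^{p/2}$, which is \eqref{eq:rough}.
\end{remark}

\section{Passage to continuous time}
\begin{proof}[Proof of Corollary~\ref{cor:continuous}]
For a finite set $\Sigma\subset[0,\infty)$, let $J_\Sigma$ denote the last supremum in \eqref{eq:J} for the pair $(X,Y)$, restricted to intervals with endpoints in $\Sigma$.
It is a continuous function of finitely many truncated paraproducts.
Choose finite partitions $\Sigma_n\supseteq\Sigma\cup\{0\}$ whose mesh tends to $0$ and whose largest point tends to $\infty$.
Let $f^{(n)}$ and $g^{(n)}$ be the discrete martingales obtained by sampling $X$ and $Y$ along $\Sigma_n$.

Left-point Riemann sums along $\Sigma_n$ converge in probability to the It\^{o} integral \cite[Chapter~II, Theorem~21]{Pro05}.
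So, for $t<t'$ in $\Sigma$, the corresponding truncated paraproducts of $f^{(n)}$ and $g^{(n)}$ converge in probability to $\Pi_{t,t'}(X,Y)$.
Along a subsequence they all converge almost surely, and then $J_\Sigma\leq\liminf_nJ(f^{(n)},g^{(n)})$.
Fatou's lemma and \eqref{eq:main} give the desired bound for $J_\Sigma$, uniformly in $\Sigma$.
Finally, let $\Sigma$ increase to $\mathbb{Q}\cap[0,\infty)$.
The map $(t,t')\mapsto\Pi_{t,t'}(X,Y)$ is almost surely jointly right-continuous, so $J_\Sigma$ increases to $J(X,Y)$, and monotone convergence applies.
\end{proof}

\begin{thebibliography}{DMT12}

\bibitem[BS15]{BS15}
M.~Beiglb\"{o}ck and P.~Siorpaes, \emph{Pathwise versions of the Burkholder--Davis--Gundy inequality}, Bernoulli \textbf{21} (2015), 360--373.

\bibitem[Bic81]{Bic81}
K.~Bichteler, \emph{Stochastic integration and $L^p$-theory of semimartingales}, Ann. Probab. \textbf{9} (1981), 49--89.

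\bibitem[Bou89]{Bou89}
J.~Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. Inst. Hautes \'{E}tudes Sci. \textbf{69} (1989), 5--45.

\bibitem[Bur66]{Bur66}
D.~L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. \textbf{37} (1966), 1494--1504.

\bibitem[CF19]{CF19}
I.~Chevyrev and P.~K. Friz, \emph{Canonical RDEs and general semimartingales as rough paths}, Ann. Probab. \textbf{47} (2019), 420--463.

\bibitem[DMT12]{DMT12}
Y.~Do, C.~Muscalu, and C.~Thiele, \emph{Variational estimates for paraproducts}, Rev. Mat. Iberoam. \textbf{28} (2012), 857--878.

\bibitem[FV08]{FV08}
P.~Friz and N.~Victoir, \emph{The Burkholder--Davis--Gundy inequality for enhanced martingales}, S\'{e}minaire de probabilit\'{e}s XLI, Lecture Notes in Math. 1934, Springer, 2008, 421--438.

\bibitem[FZ23]{FZ23}
P.~K. Friz and P.~Zorin-Kranich, \emph{Rough semimartingales and $p$-variation estimates for martingale transforms}, Ann. Probab. \textbf{51} (2023), 397--441. arXiv:2008.08897.

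\bibitem[KZ19]{KZ19}
V.~Kova\v{c} and P.~Zorin-Kranich, \emph{Variational estimates for martingale paraproducts}, Electron. Commun. Probab. \textbf{24} (2019). arXiv:1812.09763.

\bibitem[L\'{e}p76]{Lep76}
D.~L\'{e}pingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrscheinlichkeitstheorie Verw. Gebiete \textbf{36} (1976), 295--316.

\bibitem[LP18]{LP18}
C.~Liu and D.~J. Pr\"{o}mel, \emph{Examples of It\^{o} \cadlag{} rough paths}, Proc. Amer. Math. Soc. \textbf{146} (2018). arXiv:1709.05988.

\bibitem[\L{}PP18]{LPP18}
R.~M. \L{}ochowski, N.~Perkowski, and D.~J. Pr\"{o}mel, \emph{A superhedging approach to stochastic integration}, Stochastic Process. Appl. \textbf{128} (2018). arXiv:1609.02349.

\bibitem[MSZ20]{MSZ20}
M.~Mirek, E.~M. Stein, and P.~Zorin-Kranich, \emph{Jump inequalities via real interpolation}, Math. Ann. \textbf{376} (2020), 797--819.

\bibitem[Os\k{e}17]{Ose17}
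A.~Os\k{e}kowski, \emph{A Fefferman--Stein inequality for the martingale square and maximal functions}, Statist. Probab. Lett. \textbf{129} (2017), 81--85.

\bibitem[PP16]{PP16}
N.~Perkowski and D.~J. Pr\"{o}mel, \emph{Pathwise stochastic integrals for model free finance}, Bernoulli \textbf{22} (2016). arXiv:1311.6187.

\bibitem[PX88]{PX88}
G.~Pisier and Q.~Xu, \emph{The strong $p$-variation of martingales and orthogonal series}, Probab. Theory Related Fields \textbf{77} (1988), 497--514.

\bibitem[Pro05]{Pro05}
P.~E. Protter, \emph{Stochastic integration and differential equations}, 2nd ed., Springer, 2005.

\bibitem[Vov15]{Vov15}
V.~Vovk, \emph{It\^{o} calculus without probability in idealized financial markets}, Lith. Math. J. \textbf{55} (2015), 270--290.

\bibitem[Zor24]{Zor24}
P.~Zorin-Kranich, \emph{Lecture notes on martingale inequalities}, 2024. arXiv:2404.17197.

\end{thebibliography}

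\end{document}
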